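\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\lec}{\lesssim}
\newcommand{\vp}{\varphi}
\newcommand{\hQ}{{\widehat Q}}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Varopoulos extensions via a telescoping stopping rule]{Varopoulos extensions in open sets with Ahlfors-regular boundaries via a telescoping stopping rule}
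\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om\subset\R^{n+1}$ be any open set whose boundary is $s$-Ahlfors regular, $0<s\le n$. We give a short proof of the theorem of Mourgoglou and Zacharopoulos that every $f\in\BMO(\pom)$ has a smooth extension $u$ for which $|\nabla u|\dist(\cdot,\pom)^{s-n}\,dx$ is a Carleson measure. The extension is built in one pass through the dyadic cubes: each cube inherits a constant from its parent, and replaces it by the average of $f$ only if this halves the $L^1$ error. The jumps are then bounded by a telescoping sum. No $\varepsilon$-approximation, trace theorem or iteration is used, and the John conditions and the compact support assumption of the original theorem are not needed. The same function $u$ serves for $L^p$, H\"older and Lipschitz data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

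Throughout this paper $\om\subset\R^{n+1}$, $n\ge1$, is an open set whose boundary is $s$-Ahlfors regular for some $s\in(0,n]$. This covers the two classes that Mourgoglou and Zacharopoulos \cite{MZ} call $\AR(s)$ \emph{domains}:
\begin{itemize}
\item[(a)] corkscrew open sets with $n$-Ahlfors regular boundary;
\item[(b)] complements of $s$-Ahlfors regular sets with $s<n$.
\end{itemize}
We write
\[
\sigma:=\mathcal H^s|_{\pom},\qquad \delta(x):=\dist(x,\pom),\qquad dm(x):=\delta(x)^{s-n}\,dx .
\]
Our goal is a short, self-contained proof of the main theorem of \cite{MZ}, which extends functions in $\BMO(\sigma)$ to $\om$ with an $L^1$ Carleson estimate on the gradient.

The prototype is due to Varopoulos \cite{Var77,Var78}. He extended $f\in\BMO(\R^n)$ to a smooth function $u$ in the upper half-space with $t|\nabla u(y,t)|\lec\|f\|_{\BMO}$ and
\begin{equation}\label{eq:var}
\int_0^r\int_{|y-\xi|<r}|\nabla u(y,t)|\,dy\,dt\lec r^n\,\|f\|_{\BMO},\qquad \xi\in\R^n,\ r>0 .
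\end{equation}
The Poisson extension can violate \eqref{eq:var} even for bounded $f$; see \cite{Gar}. Varopoulos therefore approximated it uniformly by a function that satisfies \eqref{eq:var}, subtracted the trace of this \emph{$\varepsilon$-approximator} from $f$, and iterated. A decomposition due to Garnett reduces $\BMO$ data to bounded data.

Later proofs kept the scheme of approximation, trace and iteration. Hyt\"onen and Ros\'en \cite{HR} applied it to dyadic averages of $L^p$ functions in the half-space. Hofmann and Tapiola \cite{HT} applied it to harmonic functions when $\pom$ is uniformly rectifiable, and Bortz, Poggi, Tapiola and Tolsa \cite{BPTT} to solutions of elliptic equations in certain uniform domains. Mourgoglou and Zacharopoulos applied it to smoothed dyadic averages, which requires neither rectifiability nor an equation. We prove their theorem in the following form; the notation is explained in Section \ref{sec:prelim}.

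\begin{theorem}\label{thm:bmo}
If $f\in\BMO(\sigma)$, there is $u:\om\to\R$ such that, for all $c\in(0,\frac12]$ and $\alpha>0$,
\begin{itemize}
\item[(i)] $u\in C^\infty(\om)$;
\item[(ii)] $\displaystyle\sup_{\xi\in\pom}\calN_{\sharp,\alpha,c}(u)(\xi)+\sup_{x\in\om}\delta(x)|\nabla u(x)|\lec\|f\|_{\BMO(\sigma)}$;
\item[(iii)] $\displaystyle\sup_{\xi\in\pom}\calC_{s,c}(\nabla u)(\xi)\lec\|f\|_{\BMO(\sigma)}$;
\item[(iv)] at every Lebesgue point $\xi$ of $f$, and so $\sigma$-almost everywhere,
\[
u(x)\to f(\xi)\quad\text{and}\quad\fint_{B(x,\delta(x)/2)}u(y)\,dy\to f(\xi)
\qquad\text{as }x\to\xi,\ x\in\gamma_\alpha(\xi);
\]
\item[(v)] $\sup_\om|u|\le\|f\|_{L^\infty(\sigma)}$ if $f$ is bounded.
\end{itemize}
The implicit constants depend only on $n$, $s$ and the Ahlfors regularity constant.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{MZ}. For $s=n$, that theorem assumes the \emph{pointwise John condition}: for some $\theta\in(0,1)$, almost every $\xi\in\pom$ is joined to a corkscrew point by a curve $\Gamma$, parametrized by arc length from $\Gamma(0)=\xi$, with $\Gamma(t)\in\om$ and $\delta(\Gamma(t))>\theta t$ for $t>0$. It asserts that the averages in (iv) converge along such a curve (``quasi-non-tangentially''). Since $|\Gamma(t)-\xi|\le t<\delta(\Gamma(t))/\theta$, the curve lies in $\gamma_{1/\theta}(\xi)$, so this follows from (iv). In \cite{MZ} one must also take $f$ compactly supported unless the stronger local John condition holds. None of these hypotheses is needed here. The corkscrew condition serves only to ensure that wide cones accumulate at their vertices.
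\end{remark}

Theorem \ref{thm:bmo} is a direct consequence of two local estimates, which hold for arbitrary locally integrable data.

\begin{theorem}\label{thm:local}
There is $K\ge1$, depending only on $n$, $s$ and the Ahlfors regularity constant, with the following property. For every $f\in L^1_{\rm loc}(\sigma)$ there is $u\in C^\infty(\om)$, with $\sup_\om|u|\le\|f\|_{L^\infty(\sigma)}\le\infty$, such that for all $\xi\in\pom$, $\lambda\in\R$ and $\alpha>0$,
\begin{align}
|u(x)-\lambda|+\delta(x)|\nabla u(x)|&\lec_\alpha\fint_{B(\xi,K|x-\xi|)}|f-\lambda|\,d\sigma,&&x\in\gamma_\alpha(\xi),\label{eq:point}\\
\int_{B(\xi,r)\cap\om}\ \sup_{B(x,\delta(x)/2)}|\nabla u|\ dm(x)&\lec\int_{B(\xi,Kr)}|f-\lambda|\,d\sigma,&&r>0.\label{eq:carl}
\end{align}
\end{theorem}

The proof of Theorem \ref{thm:local} rests on two short lemmas. Lemma \ref{lem:rule} attaches to each dyadic cube $Q\subset\pom$ a constant $a_Q$ that is nearly a best approximation to $f$ in $L^1(Q)$, in such a way that each change of the constant is paid for by a decrease of the $L^1$ error. Lemma \ref{lem:box} shows that a unit change at $Q$ contributes at most $C\sigma(Q)$ to $\int|\nabla u|\,dm$. The only outside results needed for Theorem \ref{thm:bmo} are the existence of dyadic cubes, the Whitney partition of unity, and the Lebesgue differentiation theorem.

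The saving comes from the stopping rule. In \cite{MZ} one stops when the average of $f$ has moved by $\varepsilon\|f\|_{\BMO}$, and the stopping cubes are packed by $L^2$ orthogonality. The resulting function misses $f$ at the boundary by $O(\varepsilon\|f\|_{\BMO})$. Removing this error takes a trace theorem (the source of the John conditions), an iteration, the completeness of a suitable function space, and a final mollification. Under the pointwise John condition it also takes Garnett's decomposition and \cite[Proposition 1.3]{HT}. Our tolerance is instead the oscillation of $f$ on the \emph{current} cube. This tends to zero at Lebesgue points, so there is no error to remove.

The same function also gives the other extension theorems of \cite{MZ}, namely Theorems 1.3--1.5 there (see Remark \ref{rem:q2} for one endpoint).

\begin{theorem}\label{thm:lp}
Let $f$ and $u$ be as in Theorem \ref{thm:local}, $c\in(0,\frac12]$ and $\alpha>0$. Then \textup{(iv)} of Theorem \ref{thm:bmo} holds, and for $1<p\le\infty$,
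\[
\|\calN_\alpha(u)\|_{L^p(\sigma)}+\|\calN_\alpha(\delta\nabla u)\|_{L^p(\sigma)}+\|\calC_{s,c}(\nabla u)\|_{L^p(\sigma)}\lec_{\alpha,p}\|f\|_{L^p(\sigma)} .
\]
\end{theorem}

\begin{theorem}\label{thm:lip}
Let $f$ and $u$ be as in Theorem \ref{thm:local}, $c\in(0,\frac12]$ and $\alpha>0$.
\begin{itemize}
\item[(i)] If $0<\beta<1$, then
\[
\sup_{\pom}\calN^{(\beta)}_{\sharp,\alpha,c}(u)+\sup_\om\delta^{1-\beta}|\nabla u|+\sup_\pom\calC^{(\beta)}_{s,c}(\nabla u)\lec\|f\|_{\Lambda_\beta(\pom)} .
\]
\item[(ii)] If $f\in\Lip_\beta(\pom)$, $0<\beta\le1$, and we set $u:=f$ on $\pom$, then $\|u\|_{\Lip_\beta(\overline\om)}\lec\|f\|_{\Lip_\beta(\pom)}$.
\item[(iii)] If $f$ is Lipschitz with compact support, then $\int_\om|\nabla u|^2\,dm<\infty$.
\item[(iv)] We have $\sup_\pom\calC_{s,c}(\delta|\nabla u|^2)^{1/2}\lec\|f\|_{\BMO(\sigma)}$, and
\begin{align}
\|\calC_{s,c}(\delta|\nabla u|^2)^{1/2}\|_{L^q(\sigma)}&\lec_q\|f\|_{L^q(\sigma)},\qquad 2<q<\infty,\label{eq:q}\\
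\int_\om\ \sup_{B(x,\delta(x)/2)}\big(\delta|\nabla u|^2\big)\,dm(x)&\lec\|f\|^2_{L^2(\sigma)} .\label{eq:q2}
\end{align}
\end{itemize}
\end{theorem}

\subsection{Related results}
Several ingredients below are borrowed. Freezing an average until a stopping time is the device of \cite[Chapter VIII]{Gar}, \cite{HR} and \cite{MZ}. Thresholds proportional to a local oscillation appear in the decompositions of Fujii \cite{Fuj} and Lerner \cite{Ler}. There the oscillation is taken on the previous stopping cube, and the outcome is a pointwise bound for $f$. Our formula \eqref{eq:u} is a Whitney extension, and with plain averages as coefficients it is the regularized dyadic extension of \cite{MZ}. Extending $\sum c_Q\mathbf 1_Q$ one Carleson box at a time is Varopoulos's idea; it was carried out for Ahlfors regular boundaries in \cite[Proposition 1.3]{HT}. Lemma \ref{lem:box} is a smooth form of that step, and it plays the role of the comparison between horizontal and vertical variation in \cite[Section 4]{HR}. What we have not found in the literature is the rule \eqref{eq:rule} with its telescoping bound, and Theorem \ref{thm:local}.

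Letting $r\to\infty$ in \eqref{eq:carl} gives $\int_\om|\nabla u|\,dm\lec\|f\|_{L^1(\sigma)}$. This is the gradient bound in Gagliardo's extension theorem \cite{Gag}; see \cite{MSS,Tyu} for versions with rough boundaries. Thus the theorem of Varopoulos follows because one extension satisfies Gagliardo's estimate on all balls at once.

\section{Preliminaries and notation}\label{sec:prelim}

Put $D:=\diam\pom\in(0,\infty]$. Ahlfors regularity means that $C_0^{-1}r^s\le\sigma(B(\xi,r))\le C_0r^s$ for $\xi\in\pom$ and $0<r<D$. Constants in $\lec$ and $\approx$ depend only on $n$, $s$, $C_0$ and any parameters shown as subscripts. Thus
\begin{equation}\label{eq:AR}
\sigma(B(\xi,r))\approx\min(r,D)^s\qquad\text{for all }\xi\in\pom,\ r>0 .
\end{equation}

\subsection{Function spaces}
We write $f_E:=\fint_Ef\,d\sigma$. For $0\le\beta<1$ the Campanato seminorm is
\[
\|f\|_{\Lambda_\beta(\pom)}:=\sup_{\xi\in\pom,\ r>0}r^{-\beta}\fint_{B(\xi,r)}|f-f_{B(\xi,r)}|\,d\sigma,
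\]
and $\BMO(\sigma):=\Lambda_0(\pom)$. The seminorm $\|f\|_{\Lip_\beta(X)}$ is the supremum of $|f(x)-f(y)|/|x-y|^\beta$ over distinct $x,y\in X$. We call $\xi$ a \emph{Lebesgue point} of $f\in L^1_{\rm loc}(\sigma)$ if $\fint_{B(\xi,r)}|f-f(\xi)|\,d\sigma\to0$ as $r\to0$. By the Lebesgue differentiation theorem, $\sigma$-almost every point is one.

\subsection{Maximal operators and Carleson functionals}
For $x\in\om$ let $\hat x$ be a nearest point of $\pom$. For a continuous function or vector field $G$ on $\om$, set
\[
B_x:=B(x,\delta(x)/2),\qquad G^*(x):=\sup_{B_x}|G| .
\]
Note that $\delta\approx\delta(x)$ on $B_x$. The cones are $\gamma_\alpha(\xi):=\{x\in\om:|x-\xi|<(1+\alpha)\delta(x)\}$. Always $x\in\gamma_1(\hat x)$, and
\begin{equation}\label{eq:cone}
x\in\gamma_\alpha(\xi)\quad\Longrightarrow\quad B_x\subset\gamma_{2\alpha+2}(\xi)\cap B(\xi,2|x-\xi|).
\end{equation}
As in \cite{MZ}, for $\xi\in\pom$ and $0<c\le\frac12$ we let $\calN_\alpha(G)(\xi):=\sup_{\gamma_\alpha(\xi)}|G|$ and
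\begin{align*}
\calN^{(\beta)}_{\sharp,\alpha,c}(u)(\xi)&:=\sup_{x\in\gamma_\alpha(\xi)}\delta(x)^{-\beta}\sup_{y\in B(x,c\delta(x))}\Big|u(y)-\fint_{B(x,c\delta(x))}u(z)\,dz\Big|,\\
\calC^{(\beta)}_{s,c}(G)(\xi)&:=\sup_{r>0}\frac1{r^{s+\beta}}\int_{B(\xi,r)\cap\om}\ \sup_{B(x,c\delta(x))}|G|\ dm(x).
\end{align*}
We omit $\beta$ when it is $0$, and a supremum over an empty cone is $0$. Since $\calC^{(\beta)}_{s,c}$ increases with $c$, it suffices to bound it for $c=\frac12$, when the integrand is $G^*$. The mean value theorem on $B_x$ gives
\begin{equation}\label{eq:sharp}
\sup_\pom\calN^{(\beta)}_{\sharp,\alpha,c}(u)\lec\sup_\om\delta^{1-\beta}|\nabla u| .
\end{equation}
Finally, $\calM f(\xi):=\sup_{r>0}\fint_{B(\xi,r)}|f|\,d\sigma$ is the Hardy--Littlewood maximal function. It is bounded on $L^p(\sigma)$ for $1<p\le\infty$.

\subsection{Dyadic lattices}
We use the standard cubes of David and Christ; see \cite[Part I, Chapter 3]{DS} and \cite{Chr}. There are $\eta>0$, depending only on $n$, $s$, $C_0$, and countable Borel partitions $\DD_k$ of $\pom$ such that:
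\begin{itemize}
\item[(D1)] $\DD_{k+1}$ refines $\DD_k$;
\item[(D2)] each $Q\in\DD_k$ has $\diam Q\le\ell(Q):=2^{-k}$ and $\sigma(Q)\approx\ell(Q)^s$;
\item[(D3)] $\sigma(\{\zeta\in Q:\dist(\zeta,\pom\setminus Q)\le\tau\ell(Q)\})\lec\tau^\eta\sigma(Q)$ for $0<\tau<1$.
\end{itemize}
If $D=\infty$, the index $k$ runs over $\mathbb Z$. If $D<\infty$, it runs over $k\ge k_0$, where $2^{-k_0}\approx D$. After adjoining a generation and shifting the index if necessary, we then have $\DD_{k_0}=\{\pom\}$, and we call this cube the \emph{top cube}.

Let $\DD$ be the family of all cubes, where cubes of different generations count as different. The parent of $Q$ is $\hQ$, and $\DD(R)$ consists of $R$ and its descendants. For $\zeta\in Q$ put
\[
d_Q(\zeta):=\min\{\ell(Q),\dist(\zeta,\pom\setminus Q)\},
\]
with $\dist(\zeta,\emptyset)=\infty$. We need (D3) only through
\begin{equation}\label{eq:log}
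\int_Q\log\frac{\ell(Q)}{d_Q}\,d\sigma=\int_0^\infty\sigma(\{\zeta\in Q:d_Q(\zeta)<e^{-t}\ell(Q)\})\,dt\lec\sigma(Q).
\end{equation}

\subsection{The Whitney partition of unity}
By \cite[Chapter VI, \S1]{Ste}, $\om$ is a union of non-overlapping dyadic cubes $P$ of $\R^{n+1}$ with $\diam P\le\dist(P,\pom)\le4\diam P$. The dilates $1.1P$ are locally finite in $\om$ and have bounded overlap. There are smooth $\phi_P\ge0$, supported in $1.1P$, with $\sum_P\phi_P=1$ on $\om$ and $|\nabla\phi_P|\lec1/\ell(P)$, where $\ell(P)$ is the side length.

For each $P$ choose $b(P)\in\DD$ with $\ell(b(P))=\ell(P)$ that contains a point of $\pom$ nearest to $P$. If no generation is that coarse, let $b(P)$ be the top cube. For $Q\in\DD$ define, on $\om$,
\[
\vp_Q:=\sum_{P:\,b(P)=Q}\phi_P,\qquad W_Q:=\{x\in\om:B_x\cap\supp\vp_Q\ne\emptyset\}.
\]
Some $\vp_Q$ may vanish identically. The $\vp_Q$ form a locally finite family of non-negative smooth functions with
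\begin{equation}\label{eq:pu}
\sum_{Q\in\DD}\vp_Q=1,\qquad\sum_{Q\in\DD}|\nabla\vp_Q|\lec\frac1\delta\qquad\text{on }\om .
\end{equation}
If $B_x$ meets $1.1P$, then $\delta(x)\approx\ell(P)$. Hence there is a constant $A=A(n)\ge1$ such that, for every $x\in W_Q$,
\begin{gather}
Q\subset B(x,A\delta(x))\quad\text{and}\quad\ell(Q)\le A\delta(x),\label{eq:W1}\\
\delta(x)\le A\ell(Q)\quad\text{unless $Q$ is the top cube.}\label{eq:W2}
\end{gather}

\section{A stopping rule for locally integrable functions}

The following lemma is the heart of the proof. It uses no geometry.

\begin{lemma}\label{lem:rule}
For every $f\in L^1_{\rm loc}(\sigma)$ there are real numbers $a_Q$, $Q\in\DD$, with $|a_Q|\le\|f\|_{L^\infty(\sigma)}$, such that for all $R\in\DD$ and $\lambda\in\R$,
\begin{equation}\label{eq:key}
|a_R-\lambda|\,\sigma(R)+\sum_{Q\in\DD(R)\setminus\{R\}}|a_Q-a_\hQ|\,\sigma(Q)\le13\int_R|f-\lambda|\,d\sigma .
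\end{equation}
\end{lemma}

\begin{proof}
Let $e_Q(t):=\int_Q|f-t|\,d\sigma$. For every $t\in\R$,
\begin{equation}\label{eq:triv}
|f_Q-t|\,\sigma(Q)\le e_Q(t),\qquad\text{and so}\qquad e_Q(f_Q)\le2e_Q(t).
\end{equation}
Suppose first that $D<\infty$. Put $a_Q:=f_Q$ for the top cube, and continue downwards by the rule
\begin{equation}\label{eq:rule}
a_Q:=\begin{cases}f_Q&\text{if }e_Q(f_Q)\le\frac12\,e_Q(a_\hQ),\\[2pt] a_\hQ&\text{otherwise.}\end{cases}
\end{equation}
Each $a_Q$ is an average of $f$, so $|a_Q|\le\|f\|_{L^\infty(\sigma)}$. Moreover,
\begin{align}
e_Q(a_Q)&\le2e_Q(f_Q),\label{eq:near}\\
|a_Q-a_\hQ|\,\sigma(Q)&\le2\big(e_Q(a_\hQ)-e_Q(a_Q)\big).\label{eq:pay}
\end{align}
Indeed, \eqref{eq:near} is immediate from the rule. In the first case of \eqref{eq:rule}, the left side of \eqref{eq:pay} is at most $e_Q(a_\hQ)$ by \eqref{eq:triv}, and the right side is at least $e_Q(a_\hQ)$. In the second case both sides vanish.

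If $D=\infty$, start the rule from $a_Q:=f_Q$ on $\DD_{-j}$, and call the result $a^j_Q$. For fixed $Q$ it is defined for all large $j$, and it is bounded in $j$ by \eqref{eq:triv} and \eqref{eq:near}. Along a diagonal subsequence, $a^j_Q$ converges to some $a_Q$ for every $Q$. The bound on $|a_Q|$ and the inequalities \eqref{eq:near} and \eqref{eq:pay} pass to the limit.

Now fix $R\in\DD_k$, and for $i\ge k$ let $E_i:=\sum_{Q\in\DD_i\cap\DD(R)}e_Q(a_Q)\ge0$. The children of a cube partition it, so summing \eqref{eq:pay} gives
\[
\sum_{Q\in\DD_{i+1}\cap\DD(R)}|a_Q-a_\hQ|\,\sigma(Q)\le2(E_i-E_{i+1}).
\]
These bounds telescope, and the sum in \eqref{eq:key} is at most $2E_k=2e_R(a_R)$. Also $|a_R-\lambda|\,\sigma(R)\le e_R(a_R)+e_R(\lambda)$. Finally, $e_R(a_R)\le4e_R(\lambda)$ by \eqref{eq:near} and \eqref{eq:triv}, and \eqref{eq:key} follows.
\end{proof}

\section{Construction of the extension for $\BMO$ and $L^p$ functions}

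With the numbers $a_Q$ of Lemma \ref{lem:rule}, the extension of $f$ is
\begin{equation}\label{eq:u}
u:=\sum_{Q\in\DD}a_Q\,\vp_Q .
\end{equation}
To bound its gradient we expand it in the functions
\[
\psi_Q:=\sum_{S\in\DD(Q)}\vp_S=1-\sum_{S\notin\DD(Q)}\vp_S ,
\]
which are smooth substitutes for the indicators of Carleson boxes.

\begin{lemma}\label{lem:box}
For every $Q\in\DD$ we have $\int_\om(\nabla\psi_Q)^*\,dm\lec\sigma(Q)$.
\end{lemma}

\begin{proof}
For the top cube $\psi_Q=1$, so let $Q$ be any other cube. Suppose that $(\nabla\psi_Q)^*(x)\ne0$. By the two formulas for $\psi_Q$, we have $x\in W_S\cap W_{S'}$ for some $S\in\DD(Q)$ and $S'\notin\DD(Q)$. Let $\zeta\in S$. By \eqref{eq:W1} and \eqref{eq:W2},
\[
\sigma(S)\approx\delta(x)^s\qquad\text{and}\qquad\delta(x)\le|x-\zeta|\le A\delta(x)\le A^2\ell(Q).
\]
The cube $S'$ is either disjoint from $Q$ or an ancestor of $Q$. By \eqref{eq:W1}, in the first case $\dist(\zeta,\pom\setminus Q)\le2A\delta(x)$, and in the second $\ell(Q)\le\ell(S')\le A\delta(x)$. In both cases $d_Q(\zeta)\le2A|x-\zeta|$. So, for every $\zeta\in S$, the point $x$ lies in the annulus
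\[
U(\zeta):=\Big\{y\in\R^{n+1}:\frac{d_Q(\zeta)}{2A}\le|y-\zeta|\le A^2\ell(Q)\Big\}.
\]
Since $(\nabla\psi_Q)^*\lec1/\delta$ by \eqref{eq:pu}, we obtain
\[
(\nabla\psi_Q)^*(x)\,\delta(x)^{s-n}\lec\frac{\sigma(S)}{\delta(x)^{n+1}}\lec\int_Q\frac{\mathbf 1_{U(\zeta)}(x)}{|x-\zeta|^{n+1}}\,d\sigma(\zeta).
\]
Integrate in $x$. By Tonelli's theorem, polar coordinates and \eqref{eq:log},
\[
\int_\om(\nabla\psi_Q)^*\,dm\lec\int_Q\log\frac{2A^3\ell(Q)}{d_Q(\zeta)}\,d\sigma(\zeta)\lec\sigma(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $K:=3A+1$. The sum \eqref{eq:u} is locally finite and is a convex combination of the $a_Q$. Hence $u\in C^\infty(\om)$ and $|u|\le\|f\|_{L^\infty(\sigma)}$. For any $\lambda\in\R$,
\begin{equation}\label{eq:ulambda}
u-\lambda=\sum_{Q\in\DD}(a_Q-\lambda)\,\vp_Q .
\end{equation}

Let $x\in\gamma_\alpha(\xi)$ and $B:=B(\xi,K|x-\xi|)$. Near $x$, only cubes with $x\in W_Q$ contribute to \eqref{eq:ulambda}. By \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:AR}, these satisfy $Q\subset B$ and $\sigma(Q)\gtrsim\min(\delta(x),D)^s\gtrsim_\alpha\sigma(B)$. So \eqref{eq:key} gives
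\[
|a_Q-\lambda|\le13\fint_Q|f-\lambda|\,d\sigma\lec_\alpha\fint_B|f-\lambda|\,d\sigma,
\]
and \eqref{eq:point} follows from \eqref{eq:pu}.

We turn to \eqref{eq:carl}. For $R\in\DD$ let $u_R:=\sum_{S\in\DD(R)}(a_S-\lambda)\vp_S$. Writing $a_S-a_R$ as the sum of the increments along the chain of cubes from $R$ down to $S$, we get
\[
u_R=(a_R-\lambda)\,\psi_R+\sum_{Q\in\DD(R)\setminus\{R\}}(a_Q-a_\hQ)\,\psi_Q .
\]
On a compact subset of $\om$ these sums have only finitely many non-zero terms. Lemmas \ref{lem:box} and \ref{lem:rule} now give
\begin{equation}\label{eq:uR}
\int_\om(\nabla u_R)^*\,dm\lec\int_R|f-\lambda|\,d\sigma .
\end{equation}

Given $\xi$ and $r$, let $k$ be the largest generation with $2^{-k}\ge Ar$, or $k=k_0$ if there is none. In either case $2^{-k}<2Ar$. Let $\mathcal F$ be the finite family of cubes in $\DD_k$ that meet $B(\xi,(A+1)r)$. They are disjoint and contained in $B(\xi,Kr)$.

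Let $x\in B(\xi,r)\cap\om$, so that $\delta(x)<r$. If $x\in W_Q$, then \eqref{eq:W1} gives $\ell(Q)\le2^{-k}$ and $Q\subset B(\xi,(A+1)r)$, so $Q\in\DD(R)$ for exactly one $R\in\mathcal F$. Therefore $u-\lambda=\sum_{R\in\mathcal F}u_R$ on $B_x$, and
\[
(\nabla u)^*(x)\le\sum_{R\in\mathcal F}(\nabla u_R)^*(x).
\]
Summing \eqref{eq:uR} over $R\in\mathcal F$ proves \eqref{eq:carl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bmo}]
Take $u$ from Theorem \ref{thm:local}, which contains (i) and (v). The other assertions come from three choices of $\lambda$.

For (ii), apply \eqref{eq:point} with $\xi=\hat x$, aperture $1$ and $\lambda=f_{B(\hat x,K\delta(x))}$. This gives $\delta(x)|\nabla u(x)|\lec\|f\|_{\BMO(\sigma)}$, and \eqref{eq:sharp} bounds the other term.

For (iii), apply \eqref{eq:carl} with $\lambda=f_{B(\xi,Kr)}$. Its right side is at most $\sigma(B(\xi,Kr))\|f\|_{\BMO(\sigma)}\lec r^s\|f\|_{\BMO(\sigma)}$.

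For (iv), apply \eqref{eq:point} at a Lebesgue point $\xi$ with $\lambda=f(\xi)$. It shows that $u(x)\to f(\xi)$ as $x\to\xi$ in a cone of any aperture. By \eqref{eq:cone}, the averages of $u$ over $B_x$ converge as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
The proof of (iv) just given applies to every $f\in L^1_{\rm loc}(\sigma)$. With $\lambda=0$, the estimates \eqref{eq:point} and \eqref{eq:carl} give
\begin{equation}\label{eq:max}
\calN_\alpha(u)+\calN_\alpha(\delta\nabla u)+\calC_{s,c}(\nabla u)\lec_\alpha\calM f\qquad\text{everywhere on }\pom .
\end{equation}
It remains to take $L^p(\sigma)$ norms.
\end{proof}

\section{Extensions of H\"older and Lipschitz functions}

No modification of $u$ is needed for more regular data.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
(i) Choose $\lambda$ as in the proofs of (ii) and (iii) of Theorem \ref{thm:bmo}. The right sides of \eqref{eq:point} and \eqref{eq:carl} are then $\lec\delta(x)^\beta\|f\|_{\Lambda_\beta(\pom)}$ and $\lec r^{s+\beta}\|f\|_{\Lambda_\beta(\pom)}$, respectively. Together with \eqref{eq:sharp}, this is the claim.

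(ii) Normalize so that $\|f\|_{\Lip_\beta(\pom)}\le1$. By \eqref{eq:point} with $\xi=\hat x$ and $\lambda=f(\hat x)$,
\begin{equation}\label{eq:holder}
|u(x)-f(\hat x)|+\delta(x)|\nabla u(x)|\lec\delta(x)^\beta,\qquad x\in\om .
\end{equation}
Put $\hat x:=x$ for $x\in\pom$, and let $x,y\in\overline\om$. If $|x-y|<\delta(x)/2$, the gradient bound gives $|u(x)-u(y)|\lec|x-y|\,\delta(x)^{\beta-1}\le|x-y|^\beta$. Otherwise $\delta(x)$, $\delta(y)$ and $|\hat x-\hat y|$ are all at most $6|x-y|$, and \eqref{eq:holder} gives
\[
|u(x)-u(y)|\lec\delta(x)^\beta+|\hat x-\hat y|^\beta+\delta(y)^\beta\lec|x-y|^\beta .
\]

(iii) By (ii), and by \eqref{eq:carl} with $\lambda=0$ and $r\to\infty$,
\[
\int_\om|\nabla u|^2\,dm\le\sup_\om|\nabla u|\int_\om|\nabla u|\,dm\lec\|f\|_{\Lip_1(\pom)}\|f\|_{L^1(\sigma)} .
\]

(iv) Let $G:=(\delta\nabla u)^*$ and $d\mu:=(\nabla u)^*\,dm$ on $\om$, so that $(\delta|\nabla u|^2)^*\,dm\le G\,d\mu$. The $\BMO$ bound follows at once from (ii) and (iii) of Theorem \ref{thm:bmo}. For the other two bounds we repeat the usual proof of Carleson's embedding lemma.

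Fix $\xi\in\pom$ and $r,t>0$. Let $X_t:=\{x\in B(\xi,r)\cap\om:G(x)>t\}$. For $x\in X_t$ put $\Delta_x:=B(\hat x,2\delta(x))$, so that $x\in\Delta_x\subset B(\xi,4r)$. Since $u$ is not constant on $B_x$, we have $x\in W_Q$ for some $Q$ other than the top cube. Hence $\delta(x)\lec D$ by \eqref{eq:W2}, and $\sigma(\Delta_x)\approx\delta(x)^s$. For $\zeta\in\Delta_x\cap\pom$ we have $x\in\gamma_2(\zeta)$ and $5\Delta_x\subset B(\zeta,12\delta(x))$. So \eqref{eq:cone} and \eqref{eq:max} give
\[
t<G(x)\le C\calM f(\zeta)\qquad\text{and}\qquad\mu(5\Delta_x)\lec\sigma(\Delta_x)\,\calM f(\zeta).
\]
By Vitali's covering lemma, there are disjoint balls among the $\Delta_x$ whose fivefold dilates cover $X_t$. Therefore
\[
\mu(X_t)\lec\int_{B(\xi,4r)\cap\{C\calM f>t\}}\calM f\,d\sigma .
\]
Integrating in $t$, we find
\[
\int_{B(\xi,r)\cap\om}G\,d\mu\lec\int_{B(\xi,4r)}(\calM f)^2\,d\sigma .
\]
Thus $\calC_{s,c}(\delta|\nabla u|^2)\lec\calM((\calM f)^2)$, which gives \eqref{eq:q}. Letting $r\to\infty$ gives \eqref{eq:q2}.
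\end{proof}

\begin{remark}\label{rem:q2}
In the arXiv version of \cite[Theorem 1.4]{MZ}, the bound \eqref{eq:q} is also stated for $q=2$, and the quantity estimated in the proof is the integral in \eqref{eq:q2}. For unbounded $\pom$ the endpoint has to be read as \eqref{eq:q2}. Indeed, the Carleson functional of a non-zero function is at least a constant multiple of $(1+|\xi|)^{-s}$, so it is not in $L^1(\sigma)$; compare \cite[Section 2]{HR}.
\end{remark}

\end{document}
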